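\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate,1]{label={(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Leb}{\mathrm{L}}
\newcommand{\Con}{\mathrm{C}}
\newcommand{\Dom}{\mathrm{D}}
\newcommand{\Hd}{\dot{\mathrm{H}}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\Ao}{\mathring{A}}
\newcommand{\Tro}{\mathring{\mathscr{D}}_A(\theta,q)}
\newcommand{\Tri}{\mathscr{D}_A(\theta,q)}
\newcommand{\Pri}{\mathcal{I}}
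\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\hn}[2]{\lVert #1\rVert_{\Hd(#2)}}

\title{Homogeneous Sobolev maximal regularity and trace estimates\\ from a Hardy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Gaudin's theorem on global-in-time $\Hd^{\alpha,q}$-maximal regularity, $1<q<\infty$, $-1+1/q<\alpha<1/q$, with its trace and mixed derivative estimates. The trace space is handled by one Hardy inequality and its adjoint, both read off from an explicit scalar kernel. The argument does not distinguish between the signs of $\alpha$ and uses no interpolation theory. It works in every Banach space, under $\Leb^q$-maximal regularity alone, so the UMD property and bounded imaginary powers can be removed from the hypotheses. We also correct the statement on bounded time intervals.
\end{abstract}

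\tableofcontents

\section{Introduction}

\subsection{Motivations and earlier work}

\subsubsection{The heat equation as a model}

Let $1<p,q<\infty$. A solution of $\partial_tu-\Delta u=f$ on $\R_+\times\R^n$ with initial value $u_0$ obeys
\[
\sup_{t\geqslant0}\norm{u(t)}_{\dot{\mathrm B}^{2-2/q}_{p,q}}
\lesssim\norm{(\partial_tu,\Delta u)}_{\Leb^q(\R_+,\Leb^p)}
\lesssim\norm{f}_{\Leb^q(\R_+,\Leb^p)}+\norm{u_0}_{\dot{\mathrm B}^{2-2/q}_{p,q}}.
\]
All norms here are homogeneous, which is why the estimate can be global in time although $\Delta$ is not invertible. Gaudin \cite[Theorem~4.7]{Gau} extended it to the abstract Cauchy problem
\begin{equation}\tag{ACP}\label{ACP}
\partial_tu+Au=f\quad\text{on }(0,T),\qquad u(0)=u_0,
\end{equation}
with the Riesz potential space $\Hd^{\alpha,q}$, $-1+1/q<\alpha<1/q$, in place of $\Leb^q$. The Besov space is replaced by the possibly incomplete space $\mathring{\mathscr D}_A(1+\alpha-1/q,q)$ of Danchin, Hieber, Mucha and Tolksdorf \cite{DHMT}. An application to the Stokes system is given in \cite{BG}.

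Gaudin works in a UMD space. He assumes $\Leb^q$-maximal regularity when $\alpha\geqslant0$. He assumes bounded imaginary powers (BIP) of type less than $\pi/2$ when $\alpha<0$, and also for his estimate of the mixed derivatives $(-\partial_t)^{1-\beta}A^\beta u$.

\subsubsection{On the choice of the method}

The proof in \cite{Gau}, the only one we know of, is set on the half-line. It relies on the imaginary powers of $\pm\partial_t$ and the description of their fractional domains \cite{DV,LMV}. It also uses the multiplier property of $\mathbf 1_{\R_+}$, the Sobolev and Hardy--Sobolev inequalities, the mixed derivative theorem in \cite{Pru}, and the three lines lemma. Positive and negative $\alpha$ require different arguments.

None of these tools is needed below. We solve $\partial_tU+AU=F$ on the whole line, where the solution operator commutes with the Fourier multiplier $|\xi|^\alpha$, and we put
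\[
u(t)=U(t)+e^{-tA}\big(u_0-U(0)\big).
\]
It remains to estimate $U(t)$ in the trace space, and the orbits of the semigroup in $\Hd^{\alpha,q}$. The first estimate comes from the inequality
\begin{equation}\label{eq:intro}
\Big\lVert r\mapsto r^{-1-\alpha}\int_0^rF\Big\rVert_{\Leb^q(\R_+,X)}\lesssim\norm{F}_{\Hd^{\alpha,q}(\R_+,X)},
\end{equation}
and the second from its adjoint. The point is that \eqref{eq:intro} involves a primitive of $F$. Unlike the Hardy--Sobolev inequality for $F$ itself, it holds for both signs of $\alpha$.

The result, Theorem~\ref{thm:main}, needs only $\Leb^q$-maximal regularity. In particular BIP is superfluous for $\alpha<0$, as suspected in \cite[Remark~4.8]{Gau}. For $T=\infty$ we recover every assertion of Gaudin's theorem. For $T<\infty$ one of the printed inequalities is false and the mixed derivative has to be interpreted. Remark~\ref{rem:finite} gives a counterexample, and Theorem~\ref{thm:main} contains the corrected statements.

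The ingredients are classical, and our contribution is their combination. Inequality \eqref{eq:intro} is an instance of the theory of homogeneous kernels \cite[Chapter~IX]{HLP}. Such kernels were used in a similar spirit by Lindemulder, Meyries and Veraar \cite{LMV} for the multiplier $\mathbf 1_{\R_+}$. The averaging in Lemma~\ref{lem:trace} is that of Lions' trace method \cite[Section~1.2]{Lun}. Trace embeddings for general Banach couples were obtained through Triebel--Lizorkin spaces in \cite{ALV}. Maximal regularity on the line is studied in \cite{Mie,AD,Kro}, and commuting the solution operator with a fractional derivative is already the first step of the proof in \cite{Gau}. Our last step adapts Sobolevskii's approach to mixed derivatives \cite{Sob}.

\subsection{Notations and conventions}

Throughout, $X$ is a complex Banach space with norm $\norm{\cdot}$, $\R_+=(0,\infty)$, and
\[
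1<q<\infty,\qquad -1+\tfrac1q<\alpha<\tfrac1q,\qquad \theta:=1+\alpha-\tfrac1q\in(0,1).
\]
The operator $A$ is densely defined and sectorial of angle less than $\pi/2$. Equivalently, $-A$ generates a bounded holomorphic $\Con_0$-semigroup. We set
\[
M:=\sup_{t>0}\big(\norm{e^{-tA}}+t\norm{Ae^{-tA}}\big)<\infty .
\]
Density of the domain is automatic in reflexive spaces, and so in UMD spaces \cite[Proposition~2.1.1]{Haa}. We give $\Dom(A)$ the graph norm.

Unless otherwise indicated, constants in $\lesssim$ and $\sim$ depend only on $A$, $q$ and $\alpha$. We write $p'$ for the conjugate exponent of $p$, and $\widehat F(\xi)=\int e^{-it\xi}F(t)\dd t$. For $T=\infty$, the interval $[0,T]$ means $[0,\infty)$.

\subsection{Road map}

Section~\ref{sec:review} recalls the hypotheses and the trace space. Section~\ref{sec:sobolev} proves \eqref{eq:intro} and its adjoint, and does not involve $A$. Section~\ref{sec:main} derives three lemmas and then the theorem.

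\section{Short review of the operator-theoretic setting}\label{sec:review}

\subsection{\texorpdfstring{$\Leb^q$}{Lq}-maximal regularity and fractional powers}

\begin{definition}\label{def:MR}
The operator $A$ has \textbf{$\Leb^q$-maximal regularity} if there is a constant $K$ with the following property. For every $f\in\Leb^q(\R_+,X)$, the function $v(t)=\int_0^te^{-(t-s)A}f(s)\dd s$ lies in $\Dom(A)$ almost everywhere, and $\norm{Av}_{\Leb^q(\R_+,X)}\leqslant K\norm{f}_{\Leb^q(\R_+,X)}$.
\end{definition}

If $X$ is UMD and $A$ is injective with BIP of type less than $\pi/2$, then $A$ has $\Leb^q$-maximal regularity. This is the Dore--Venni theorem \cite{DV} in its form for non-invertible operators \cite{PS}, \cite[Corollary~9.3.12]{Haa}. We quote it only to see that each of Gaudin's hypotheses implies ours.

Fractional powers appear only in the mixed derivative estimate. For $0<\gamma<1$ and $x\in\Dom(A)$, we use Balakrishnan's formulas
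\begin{equation}\label{eq:bal}
A^\gamma x=\frac{\sin\pi\gamma}{\pi}\int_0^\infty z^{\gamma-1}A(z+A)^{-1}x\dd z
=\frac{\gamma}{\Gamma(1-\gamma)}\int_0^\infty\frac{x-e^{-sA}x}{s^{1+\gamma}}\dd s,
\end{equation}
the rule $A^{1-\gamma}A^\gamma x=Ax$, and the moment inequality $\norm{A^\gamma x}\lesssim\norm{x}^{1-\gamma}\norm{Ax}^\gamma$. See \cite[Section~IX.11]{Yos} and \cite[Chapters~3 and~6]{Haa}.

\subsection{The homogeneous domain and the trace space}

\begin{assumption}\label{ass}
The operator $A$ is injective and has an injective linear extension $\Ao:\Dom(\Ao)\to X$. The spaces $X$ and $\Dom(\Ao)$ lie in a common vector space, and $X\cap\Dom(\Ao)=\Dom(A)$.
\end{assumption}

This is the algebraic part of \cite[Assumptions~2.4 and~2.5]{Gau}, where $\Dom(\Ao)$ is the closure of $\Dom(A)$ in a normed space whose norm is equivalent to $\norm{A\,\cdot\,}$ on $\Dom(A)$. Injectivity serves only to make \eqref{eq:tracenorm} below a norm.

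Following \cite{DHMT}, for $y=x+a$ with $x\in X$ and $a\in\Dom(\Ao)$, put
\[
e^{-tA}y:=e^{-tA}x+a-\int_0^te^{-sA}\Ao a\dd s .
\]
By Assumption~\ref{ass}, this does not depend on the decomposition of $y$. Since $A\int_0^te^{-sA}\dd s=1-e^{-tA}$ on $X$, we have $e^{-tA}y\in\Dom(\Ao)$ for $t>0$, and
\begin{equation}\label{eq:phi}
\phi_y(t):=\Ao e^{-tA}y=Ae^{-tA}x+e^{-tA}\Ao a .
\end{equation}
These formulas show that $t\mapsto e^{-tA}y-y$ belongs to $\Con([0,\infty),X)$ and has derivative $-\phi_y$ on $\R_+$. They also give
\begin{equation}\label{eq:semi}
\phi_{e^{-sA}y}(t)=\phi_y(t+s)=e^{-sA}\phi_y(t),\qquad \phi_y'=-A\phi_y .
\end{equation}

The trace space $\Tro$ consists of the $y\in X+\Dom(\Ao)$ for which
\begin{equation}\label{eq:tracenorm}
[y]:=\norm{y}_{\Tro}:=\Big(\int_0^\infty\big(t^{1-\theta}\norm{\phi_y(t)}\big)^q\frac{\mathrm dt}{t}\Big)^{1/q}
=\norm{t^{-\alpha}\phi_y}_{\Leb^q(\R_+,X)}
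\end{equation}
is finite. The space $\Tri:=X\cap\Tro$, with norm $\norm{y}+[y]$, is complete by Fatou's lemma. It contains $\Dom(A)$ continuously, because $\norm{\phi_x(t)}\leqslant M\min(\norm{Ax},\norm{x}/t)$.

Let $y\in\Tro$. By \eqref{eq:semi}, $\norm{\phi_y(t)}\leqslant M\norm{\phi_y(s)}$ for $s\leqslant t$. Hence
\begin{equation}\label{eq:easy}
\norm{\phi_y(t)}\lesssim t^{\theta-1}[y],\qquad [e^{-tA}y]\leqslant M[y].
\end{equation}
By \eqref{eq:semi} and dominated convergence, $t\mapsto e^{-tA}y$ is continuous from $[0,\infty)$ to $\Tro$.

\section{Vector-valued Sobolev spaces and the Hardy inequality}\label{sec:sobolev}

\subsection{Riesz potential spaces}

Let $\Lambda^\sigma$ be the Fourier multiplier with symbol $|\xi|^\sigma$. Let $\Sch_0(\R,X)$ be the space of Schwartz functions whose Fourier transform has compact support in $\R\setminus\{0\}$. It is dense in $\Leb^p(\R,X)$ for $1<p<\infty$, and $\Lambda^\sigma$ maps it onto itself.

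Call $(\sigma,p)$ \emph{admissible} if $1<p<\infty$ and $-1+1/p<\sigma<1/p$. Both $(\alpha,q)$ and $(-\alpha,q')$ are admissible. For such a pair, $\Hd^{\sigma,p}(\R,X)$ is the completion of $\Sch_0(\R,X)$ for the norm $\norm{\Lambda^\sigma F}_{\Leb^p(\R,X)}$, as in \cite{Gau}. Thus $\Lambda^\sigma$ extends to an isometry from this space onto $\Leb^p(\R,X)$. Its elements are distributions, through
\begin{equation}\label{eq:pairing}
\langle F,\varphi\rangle=\int_\R\Lambda^\sigma F(t)\,\Lambda^{-\sigma}\varphi(t)\dd t,\qquad\varphi\in\Sch(\R).
\end{equation}
Indeed, $\Lambda^{-\sigma}\varphi=O((1+|t|)^{\sigma-1})$ lies in $\Leb^{p'}(\R)$. Cutting off low and high frequencies shows that Schwartz functions belong to $\Hd^{\sigma,p}$, with the usual meaning of $\Lambda^\sigma$.

For an open interval $J$, the space $\Hd^{\alpha,q}(J,X)$ consists of the restrictions to $J$ of elements of $\Hd^{\alpha,q}(\R,X)$. It is a Banach space for the quotient norm, which we abbreviate to $\hn{\cdot}{J}$.

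\subsection{The primitive on the half-line}

For $|\sigma|<1$, define
\[
k_\sigma(s):=\frac{\operatorname{sgn}(s)\,|s|^{-\sigma}}{2\Gamma(1-\sigma)\cos(\pi\sigma/2)},\qquad h_\sigma(s):=k_\sigma(s)-k_\sigma(s-1).
\]
The distribution $k_\sigma'$ is the Riesz kernel: its Fourier transform is $|\xi|^\sigma$. We have $|h_\sigma(s)|\lesssim|s|^{-\sigma}+|s-1|^{-\sigma}$ for $|s|\leqslant2$. By the mean value theorem, $|h_\sigma(s)|\lesssim|s|^{-1-\sigma}$ for $|s|\geqslant2$. Therefore, for admissible $(\sigma,p)$,
\begin{equation}\label{eq:h}
h_\sigma\in\Leb^p(\R)\qquad\text{and}\qquad\int_\R|h_\sigma(s)|\,|s|^{-1/p'}\dd s<\infty .
\end{equation}

If $F\in\Sch_0(\R,X)$, then $k_{-\sigma}*\Lambda^\sigma F$ is a primitive of $F$. Since $k_{-\sigma}$ is odd and homogeneous of degree $\sigma$, it follows that for $r>0$
\begin{equation}\label{eq:key}
\int_0^rF(t)\dd t=r^{\sigma}\int_\R h_{-\sigma}(t/r)\,\Lambda^\sigma F(t)\dd t
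=r^{1+\sigma}\int_\R h_{-\sigma}(s)\,(\Lambda^\sigma F)(rs)\dd s .
\end{equation}
For admissible $(\sigma,p)$ we have $h_{-\sigma}\in\Leb^{p'}(\R)$, so \eqref{eq:key} extends to all Schwartz functions $F$ by cutting off frequencies.

\begin{lemma}\label{lem:hardy}
Let $0<T\leqslant\infty$.
\begin{enumerate}
\item Every $f\in\Hd^{\alpha,q}((0,T),X)$ has a unique primitive $\Pri f\in\Con([0,T],X)$ with $\Pri f(0)=0$. It satisfies $\norm{\Pri f(r)}\lesssim r^\theta\hn{f}{0,T}$.
\item If $T=\infty$, then $\norm{r^{-1-\alpha}\Pri f}_{\Leb^q(\R_+,X)}\lesssim\hn{f}{\R_+}$.
\item If $r^{-\alpha}w\in\Leb^q(\R_+,X)$, then $\Phi(t):=\int_t^\infty w(r)\frac{\mathrm dr}{r}$ belongs to $\Hd^{\alpha,q}(\R_+,X)$, and
\[
\hn{\Phi}{\R_+}\lesssim\norm{r^{-\alpha}w}_{\Leb^q(\R_+,X)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F\in\Sch_0(\R,X)$. Apply the inequalities of H\"older and Minkowski to \eqref{eq:key} with $\sigma=\alpha$. They give, respectively,
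\begin{align*}
\Big\lVert\int_0^rF\Big\rVert&\leqslant r^\theta\norm{h_{-\alpha}}_{\Leb^{q'}}\hn{F}{\R},\\
\Big\lVert r^{-1-\alpha}\int_0^rF\Big\rVert_{\Leb^q(\R_+,X)}&\leqslant\Big(\int_\R|h_{-\alpha}(s)|\,|s|^{-1/q}\dd s\Big)\hn{F}{\R}.
\end{align*}
The constants are finite by \eqref{eq:h} for the pair $(-\alpha,q')$. By density, every $F\in\Hd^{\alpha,q}(\R,X)$ has a continuous primitive on $[0,\infty)$ that vanishes at $0$ and obeys these bounds. On $[0,T]$ such a primitive is determined by $F|_{(0,T)}$, because a distribution with zero derivative is constant. Taking the infimum over the extensions $F$ of $f$ proves (i) and (ii).

In (iii), the integral defining $\Phi$ converges by H\"older's inequality, as $\alpha<1/q$. Extend $g:=r^{-\alpha}w$ to $\R$ by zero, and set
\[
G(t):=\int_0^\infty h_\alpha(t/r)\,g(r)\frac{\mathrm dr}{r}=\int_\R h_\alpha(s)\,g(t/s)\frac{\mathrm ds}{|s|}.
\]
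Minkowski's inequality and \eqref{eq:h} for the pair $(\alpha,q)$ give $\norm{G}_{\Leb^q}\lesssim\norm{g}_{\Leb^q}$. The same bound holds with $|h_\alpha|$ and $\norm{g}$ in the integral, which justifies the use of Fubini's theorem below. For $\varphi\in\Con_c^\infty(\R_+)$, formula \eqref{eq:key} with $\sigma=-\alpha$ yields
\[
\int_0^\infty\Phi\varphi\dd t=\int_0^\infty w(r)\Big(\int_0^r\varphi\Big)\frac{\mathrm dr}{r}=\int_\R G\,\Lambda^{-\alpha}\varphi\dd t .
\]
By \eqref{eq:pairing}, $\Phi$ is the restriction of an element of $\Hd^{\alpha,q}(\R,X)$ of norm $\norm{G}_{\Leb^q}$.
\end{proof}

\section{Global-in-time \texorpdfstring{$\Hd^{\alpha,q}$}{H(alpha,q)}-maximal regularity and the trace estimate}\label{sec:main}

Assumption~\ref{ass} is in force from now on.

\subsection{About mild solutions and their derivatives}

\begin{definition}\label{def:mild}
Let $f\in\Hd^{\alpha,q}((0,T),X)$ and $u_0\in X+\Dom(\Ao)$. A \textbf{mild solution} of \eqref{ACP} is a function $u(t)=e^{-tA}u_0+v(t)$, where $v\in\Con([0,T],X)$ satisfies
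\begin{equation}\label{eq:mild}
\int_0^tv\in\Dom(A),\qquad v(t)+A\int_0^tv=\Pri f(t),\qquad t\in[0,T].
\end{equation}
\end{definition}

This is \cite[Definition~4.1]{Gau}, with boundedness in $X$ understood locally in time, as in \cite[Lemma~4.5]{Gau}. We write $\Pri f(t)$ for $\int_0^tf$ because $f$ need not be a function when $\alpha<0$.

There is at most one mild solution. Indeed, if $z$ is the primitive of the difference of two of them with $z(0)=0$, then $z'+Az=0$ classically. So $s\mapsto e^{-(t-s)A}z(s)$ is constant, and $z=0$.

By \eqref{eq:mild}, $v$ is a $\Dom(A)$-valued distribution and $Av=f-v'$. Hence $\partial_tu=-\phi_{u_0}+v'$ and $Au:=\phi_{u_0}+Av$ are $X$-valued distributions whose sum is $f$.

For $0<\gamma<1$, the fractional derivative $(-\partial_t)^\gamma$ is given on bounded Lipschitz functions by
\begin{equation}\label{eq:marchaud}
(-\partial_t)^\gamma w(t)=\frac{\gamma}{\Gamma(1-\gamma)}\int_0^\infty\frac{w(t)-w(t+s)}{s^{1+\gamma}}\dd s .
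\end{equation}
On Schwartz functions it has the symbol $(-i\xi)^\gamma$, and it commutes with restriction to $\R_+$. Its transpose maps $\Con_c^\infty(\R_+)$ to functions that are supported in $\R_+$ and are $O((1+t)^{-1-\gamma})$. So $(-\partial_t)^\gamma$ extends to a continuous map
\begin{equation}\label{eq:weighted}
\Leb^1\big(\R_+,(1+t)^{-1-\gamma}\mathrm dt,X\big)\longrightarrow\mathcal D'(\R_+,X).
\end{equation}
An $X$-valued solution $u$ need not take its values in $\Dom(A^\beta)$. For $0<\beta<1$, we therefore write $W=(-\partial_t)^{1-\beta}A^\beta u$ when $W\in\mathcal D'(\R_+,X)$ satisfies
\begin{equation}\label{eq:meaning}
e^{-\varepsilon A}W=(-\partial_t)^{1-\beta}\big(A^\beta e^{-\varepsilon A}u\big)\qquad\text{for all }\varepsilon>0 .
\end{equation}
Letting $\varepsilon\to0$ shows that this determines $W$. For $\beta=0$ and $\beta=1$, the mixed derivative is $-\partial_tu$ and $Au$, respectively.

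\subsection{Preliminary lemmas}

The first two lemmas do not use maximal regularity.

\begin{lemma}[Traces]\label{lem:trace}
Let $w:[0,\infty)\to X+\Dom(\Ao)$ satisfy $w(t)\in\Dom(\Ao)$ for $t>0$. Suppose that $w-w(0)\in\Con([0,\infty),X)$ and $\Ao w\in\Leb^1_{\mathrm{loc}}([0,\infty),X)$. If $w'$ and $\Ao w$ belong to $\Hd^{\alpha,q}(\R_+,X)$, then
\[
[w(0)]\lesssim\hn{w'}{\R_+}+\hn{\Ao w}{\R_+}.
\]
\end{lemma}

\begin{proof}
For each $s>0$, apply \eqref{eq:phi} to the decomposition $w(0)=-\Pri w'(s)+w(s)$:
\[
\phi_{w(0)}(r)=e^{-rA}\Ao w(s)-Ae^{-rA}\Pri w'(s).
\]
Averaging over $s\in(0,r)$ gives
\[
r^{-\alpha}\norm{\phi_{w(0)}(r)}\leqslant Mr^{-1-\alpha}\norm{\Pri(\Ao w)(r)}+M\int_0^1r^{-1-\alpha}\norm{\Pri w'(\tau r)}\dd\tau .
\]
In $\Leb^q(\R_+,\mathrm dr)$, the last integrand has norm $\tau^\theta\norm{r^{-1-\alpha}\Pri w'}_{\Leb^q}$. We conclude by Minkowski's inequality and Lemma~\ref{lem:hardy}(ii).
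\end{proof}

\begin{lemma}[Orbits]\label{lem:orbit}
If $y\in\Tro$, then $\phi_y\in\Hd^{\alpha,q}(\R_+,X)$ and $\hn{\phi_y}{\R_+}\sim[y]$.
\end{lemma}

\begin{proof}
By \eqref{eq:easy}, $\phi_y$ tends to $0$ at infinity and is integrable near $0$. By \eqref{eq:semi},
\[
\phi_y(t)=\int_t^\infty rA\phi_y(r)\frac{\mathrm dr}{r},\qquad\norm{rA\phi_y(r)}\leqslant2M\norm{\phi_y(r/2)} .
\]
Lemma~\ref{lem:hardy}(iii) now gives $\hn{\phi_y}{\R_+}\lesssim[y]$. The reverse inequality is Lemma~\ref{lem:trace} for $w(t)=e^{-tA}y$.
\end{proof}

For $\lambda\in\R\setminus\{0\}$, the symbol $(i\lambda\xi+A)^{-1}$ is smooth away from $\xi=0$. It therefore defines an operator $(\lambda\partial_t+A)^{-1}$ from $\Sch_0(\R,X)$ to $\Sch_0(\R,\Dom(A))$.

\begin{lemma}[The whole line]\label{lem:line}
Suppose that $A$ has $\Leb^q$-maximal regularity with constant $K$. Then, for $F\in\Sch_0(\R,X)$ and $\lambda\in\R\setminus\{0\}$,
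\[
\hn{A(\lambda\partial_t+A)^{-1}F}{\R}\leqslant K\hn{F}{\R}.
\]
\end{lemma}

\begin{proof}
The operator commutes with $\Lambda^\alpha$, so we may take $\alpha=0$. By the change of variable $t\mapsto\lambda t$, we may take $\lambda=1$. Let $U=(\partial_t+A)^{-1}F$. Duhamel's formula from time $a$ and Definition~\ref{def:MR} give
\[
\norm{AU-e^{-(\cdot-a)A}AU(a)}_{\Leb^q((a,\infty),X)}\leqslant K\norm{F}_{\Leb^q(\R,X)} .
\]
Since $AU(a)\to0$ as $a\to-\infty$, Fatou's lemma concludes the proof.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{thm:main}
Let $X$ be a Banach space, $1<q<\infty$, $-1+1/q<\alpha<1/q$ and $\theta=1+\alpha-1/q$. Let $A$ be densely defined and sectorial of angle less than $\pi/2$. Suppose that $A$ satisfies Assumption~\ref{ass} and has $\Leb^q$-maximal regularity. Let $0<T\leqslant\infty$, $f\in\Hd^{\alpha,q}((0,T),X)$ and $u_0\in\Tro$.
\begin{enumerate}
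\item Problem \eqref{ACP} has a unique mild solution $u$. It belongs to $\Con_b([0,T],\Tro)$, the distributions $\partial_tu$ and $Au$ belong to $\Hd^{\alpha,q}((0,T),X)$, and
\begin{equation}\label{eq:MR}
\sup_{t\in[0,T]}[u(t)]+\hn{(\partial_tu,Au)}{0,T}\lesssim\hn{f}{0,T}+[u_0].
\end{equation}
\item If $T=\infty$, then
\begin{equation}\label{eq:trace}
\sup_{t\in[0,T]}[u(t)]\lesssim\hn{(\partial_tu,Au)}{0,T}.
\end{equation}
If $T<\infty$, the same holds with $[u_0]$ added to the right-hand side.
\item If $u_0\in\Tri$ and $0\leqslant\beta\leqslant1$, then $(-\partial_t)^{1-\beta}A^\beta u\in\Hd^{\alpha,q}((0,T),X)$, and
\begin{equation}\label{eq:mixed}
\hn{(-\partial_t)^{1-\beta}A^\beta u}{0,T}\lesssim\hn{f}{0,T}+[u_0].
\end{equation}
For $T<\infty$, the derivative is taken after continuing $u$ to $\R_+$ as the solution for any extension $\tilde f$ of $f$ with $\hn{\tilde f}{\R_+}\lesssim\hn{f}{0,T}$.
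\end{enumerate}
The constants do not depend on $T$ or $\beta$. In particular, all these conclusions hold under either set of hypotheses of \cite[Theorem~4.7]{Gau}.
\end{theorem}

\begin{remark}\label{rem:finite}
The proof in \cite{Gau} treats $T=\infty$, while the statement there also allows $T<\infty$. Two points need care in that case. To see them, take $X=\ell^2$, $Ae_n=e_n/n$, $\alpha=0$, $f=0$ and $u_0=e_n$. All the hypotheses of \cite{Gau} hold, and $u(t)=e^{-t/n}e_n$.

$\bullet$ Inequality \eqref{eq:trace}, asserted in \cite{Gau} for every $T$, is false for $T<\infty$, even with a constant depending on $T$. Indeed, $[u(0)]=q^{-1/q}n^{1/q-1}$, whereas $\partial_tu$ and $Au$ have norm at most $T^{1/q}/n$ in $\Leb^q((0,T),X)$. This is the reason for the extra term in (ii).

$\bullet$ The operator $(-\partial_t)^{1-\beta}$ depends on future times, so (iii) requires a convention. One cannot use the Riemann--Liouville derivative based at $T$, that is, continue $u$ by zero. In the example, this produces a singularity $(T-t)^{\beta-1}$, which is not in $\Leb^q$ for $0<\beta\leqslant1-1/q$. Extensions $\tilde f$ as in (iii) exist by the definition of the quotient norm.
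\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1:} Smooth forcing terms. Let $F\in\Sch_0(\R,X)$ and $U=(\partial_t+A)^{-1}F$. Apply Lemma~\ref{lem:line}, and then Lemma~\ref{lem:trace} to the translates of $U$. This gives
\begin{equation}\label{eq:U}
\sup_{t\in\R}[U(t)]\lesssim\hn{(U',AU)}{\R}\lesssim\hn{F}{\R}.
\end{equation}
The function $v(t):=U(t)-e^{-tA}U(0)$ lies in $\Con([0,\infty),\Dom(A))$. It solves $v'+Av=F$, $v(0)=0$ in the classical sense. We claim that
\begin{equation}\label{eq:v}
\sup_{t\geqslant0}[v(t)]+\hn{v'}{\R_+}+\sup_{t>0}t^{-\theta}\norm{v(t)}\lesssim\hn{F}{\R}.
\end{equation}
The first term is bounded by \eqref{eq:U} and \eqref{eq:easy}. The second is bounded by \eqref{eq:U} and Lemma~\ref{lem:orbit}, since $v'=U'+\phi_{U(0)}$. The third is bounded by the second, by Lemma~\ref{lem:hardy}(i).

\smallskip
\textbf{Step 2:} Proof of (i). Choose an extension $F\in\Hd^{\alpha,q}(\R,X)$ of $f$ with $\hn{F}{\R}\leqslant2\hn{f}{0,T}$. Take $F_n\in\Sch_0(\R,X)$ converging to $F$, and let $U_n$ and $v_n$ be as in Step~1.

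By \eqref{eq:v} and linearity, $v_n$ converges in the Banach space $\Tri$, locally uniformly on $[0,\infty)$. Also $v_n'$ converges in $\Hd^{\alpha,q}(\R_+,X)$. The limit $v$ is thus continuous with values in $\Tri$ and satisfies \eqref{eq:v}. Since $A$ is closed and $\Pri F_n\to\Pri F$ pointwise, $v$ satisfies \eqref{eq:mild}.

Hence $u=e^{-tA}u_0+v$ is the mild solution, and it is continuous in $\Tro$. We have $\partial_tu=v'-\phi_{u_0}$ and $Au=f-\partial_tu$. So \eqref{eq:MR} follows from \eqref{eq:v}, \eqref{eq:easy} and Lemma~\ref{lem:orbit}.

\smallskip
\textbf{Step 3:} Proof of (ii). Since $f=\partial_tu+Au$, estimate \eqref{eq:MR} gives (ii) with the extra term $[u_0]$, for every $T$. If $T=\infty$, then Lemma~\ref{lem:orbit} and \eqref{eq:v} remove this term:
\[
[u_0]\lesssim\hn{v'-\partial_tu}{\R_+}\lesssim\hn{f}{\R_+}+\hn{\partial_tu}{\R_+}\lesssim\hn{(\partial_tu,Au)}{\R_+}.
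\]

\smallskip
\textbf{Step 4:} Proof of (iii). By restriction it suffices to treat $T=\infty$, and by (i) we may assume $0<\beta<1$.

First let $F$ and $U$ be as in Step~1. For $x\in\Dom(A)$, the function $z^{\beta-1}A(z+A)^{-1}x$ is holomorphic near $\{\operatorname{Re}z\geqslant0\}\setminus\{0\}$, and is $O(|z|^{\beta-1}\min(1,|z|^{-1}))$ on that set. By Cauchy's theorem, we may rotate the first integral in \eqref{eq:bal} to the ray $z=-i\lambda\xi$, $\lambda>0$. For $\xi\neq0$ this gives
\[
(-i\xi)^{1-\beta}A^\beta x=\frac{\sin\pi\beta}{\pi}\int_0^\infty\lambda^{\beta-1}A(-i\lambda\xi+A)^{-1}(-i\xi x)\dd\lambda .
\]
Take $x=\widehat U(\xi)$, and write $\mathcal M_\lambda:=A(-\lambda\partial_t+A)^{-1}$. The integral converges absolutely and uniformly on the support of $\widehat U$, so
\[
V:=(-\partial_t)^{1-\beta}A^\beta U=-\frac{\sin\pi\beta}{\pi}\int_0^\infty\lambda^{\beta-1}\mathcal M_\lambda U'\dd\lambda ,
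\]
and likewise with $\Lambda^\alpha U$ in place of $U$. For $\lambda<1$ we apply Lemma~\ref{lem:line} to $\mathcal M_\lambda U'$. For $\lambda>1$ we apply it after writing $-\lambda\mathcal M_\lambda U'=(1-\mathcal M_\lambda)AU$. Minkowski's inequality and \eqref{eq:U} then give
\begin{equation}\label{eq:V}
\hn{V}{\R}\leqslant\frac{\sin\pi\beta}{\pi}\Big(\frac{K}{\beta}\hn{U'}{\R}+\frac{K+1}{1-\beta}\hn{AU}{\R}\Big)\lesssim\hn{F}{\R}.
\end{equation}
The constant is independent of $\beta$, because $\sin\pi\beta\leqslant\pi\min(\beta,1-\beta)$.

Next, comparing \eqref{eq:marchaud} with \eqref{eq:bal} shows that $(-\partial_t)^{1-\beta}e^{-tA}x=e^{-tA}A^{1-\beta}x$ for $x\in\Dom(A)$. Taking $x=A^\beta e^{-\varepsilon A}y$, we see that the mixed derivative of an orbit $e^{-tA}y$, $y\in X$, is exactly $\phi_y$.

Now return to the sequence of Step~2, and let $V_n=(-\partial_t)^{1-\beta}A^\beta U_n$. The function $u_n:=e^{-tA}u_0+v_n=U_n+e^{-tA}(u_0-U_n(0))$ has the mixed derivative
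\[
W_n=V_n|_{\R_+}+\phi_{u_0}-\phi_{U_n(0)} .
\]
By \eqref{eq:V}, \eqref{eq:U} and Lemma~\ref{lem:orbit}, $W_n$ converges in $\Hd^{\alpha,q}(\R_+,X)$ to some $W$ with
\[
\hn{W}{\R_+}\lesssim\hn{f}{\R_+}+[u_0].
\]
It remains to identify $W$. For fixed $\varepsilon>0$, the moment inequality, \eqref{eq:easy} and \eqref{eq:v} give
\[
\norm{A^\beta e^{-\varepsilon A}(u-u_n)(t)}\lesssim_\varepsilon\norm{(v-v_n)(t)}^{1-\beta}\,[(v-v_n)(t)]^\beta\lesssim t^{\theta(1-\beta)}\hn{F-F_n}{\R}.
\]
Since $\theta<1$, this tends to $0$ in the weighted space of \eqref{eq:weighted} with $\gamma=1-\beta$. Therefore \eqref{eq:meaning} passes to the limit, and $W=(-\partial_t)^{1-\beta}A^\beta u$.
\end{proof}

\end{document}
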